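\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{\bf BOUNDARY CONDITIONS OF ARBITRARY ORDER COMPATIBLE WITH ONE HIGHER SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boundary conditions of arbitrary order are considered for the equations of the KdV, MKdV and Harry-Dym hierarchies. We prove that compatibility with one higher symmetry implies compatibility with infinitely many, and we describe all of them by a single polynomial. It also forces a gauge symmetry of the Lax pair and restricts the number of conditions to $n-n/d$, where $d$ divides the order $n$ of the equation. For the Burgers equation we show that one higher symmetry does not imply infinitely many.
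\end{abstract}

\section{Introduction}

G\"urel, G\"urses and Habibullin \cite{GGH} test a boundary value problem
\begin{gather}
u_t=f(u,u_1,\dots,u_n), \label{eq}\\
p^a(u,u_1,\dots,u_N)\big|_{x=0}=0,\qquad a=1,2,\dots, \label{bc}
\end{gather}
where $u_i=\partial^iu/\partial x^i$, by asking whether a higher symmetry $u_\tau=g$ preserves it. This means that $p^a_\tau$ vanishes modulo the constraints and their $t$-derivatives. Their main observation is that one such symmetry brings infinitely many. Their Proposition 2.1 states this for $n-1$ constraints on the variables $u,\dots,u_{n-1}$, provided that the symmetry is generated by a recursion operator in a suitable matrix form. In the present paper we remove these restrictions for the three hierarchies containing
\begin{equation}
u_t=u_3+6uu_1,\qquad u_t=u_3+6u^2u_1,\qquad u_t=u^3u_3 . \label{three}
\end{equation}

Let $A$ be either the ring of complex polynomials in $u,u_1,\dots$, or the ring of germs at a point of analytic functions of finitely many of these variables. In the Harry-Dym case $u$ is made invertible. Let $D$ and $\partial$ be the total derivatives in $x$ and $t$. A {\it boundary condition} is a prime ideal $I\subset A$ with $\partial I\subset I$. Thus it is an irreducible component of (\ref{bc}) taken with its $t$-derivatives.

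The {\it rank} $q$ of $I$ is the number of differentially independent constraints. Precisely, it is the rank, at the generic point of $I$, of the module spanned by the differentials $dp$, $p\in I$, over the differential operators in $t$. If $q=0$ there is no condition, and if $q=n$ no free function is left on the boundary. We exclude these two cases throughout.

A {\it symmetry} is a linear combination of $u_x$ and the flows of the hierarchy. It is {\it higher} if its order exceeds $n$, and {\it compatible} with $I$ if it maps $I$ into $I$. The flows $g_1,g_3,g_5,\dots$ are normalized in Section 2. For an odd polynomial $h(k)=\sum h_lk^l$ we put $[h]=\sum h_lg_l$ and call $h$ the symbol of $[h]$. The subscript $+$ denotes the polynomial part of a series at $k=\infty$.

\medskip\noindent
{\bf Theorem:} {\it Let (\ref{eq}) be an equation of order $n\ge3$ in the KdV, MKdV or Harry-Dym hierarchy. Suppose that a boundary condition of rank $q$, $0<q<n$, is compatible with one higher symmetry. Then there are a divisor $d>1$ of $n$ and a monic polynomial $P\in\mathbb C[\lambda]$ of degree $d$ with the following properties.

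(a) $q=n-n/d$.

(b) The compatible symmetries are exactly the linear combinations of
\[
\big[\big(P(k^2)^{j+1/2}\big)_+\big],\qquad j=0,1,2,\dots
\]

(c) Let $y_t=V^{(2)}(\lambda)y$ be the symmetric square of the $t$-part of the Lax pair on the boundary. For generic $\lambda$ and each root $\mu$ of $P(\mu)=P(\lambda)$ there is an invertible matrix $T$, local in the boundary values, such that
\begin{equation}
T_t=V^{(2)}(\mu)\,T-T\,V^{(2)}(\lambda). \label{gauge}
\end{equation}}

Here ``local'' means that the entries of $T$ lie in the field $\cK$ of Section 2.

By (a), no single condition, whatever its order, is compatible with a higher symmetry of one of the equations (\ref{three}). More generally, a half-line problem of odd order $n$ takes $(n\pm1)/2$ conditions, depending on the side (see \cite{CK} for $n=5$). Since $n-n/d\ge2n/3$, a compatible boundary condition meets this count only when $n=3$ and $q=2$.

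The closest earlier results are the following. The KdV condition $u=a$, $u_{xx}=b$ and its symmetries are due to Adler, G\"urel, G\"urses and Habibullin \cite{AGGH}; see also \cite{AHS}. Ignatyev \cite{Ig} constructed solutions of higher KdV equations under $n-1$ special conditions. Conditions of higher order for the Burgers equation are discussed in \cite{H1}. The classifications known to us for (\ref{three}) fix the form of the constraint or the trial symmetry in advance. Relations of the type (\ref{gauge}) are the starting point of Sklyanin's approach \cite{Sk}, of Habibullin's Lax pair test \cite{H2}, and of the theory of linearizable boundary conditions \cite{FL}. In those works such a relation is postulated or checked in examples. Here it is derived from the symmetry test.

The proof borrows three general ideas: formal eigenfunctions and their conserved densities \cite{MSS}, subspaces of Laurent series and their stabilizers \cite{SW}, and the Goursat-type argument by which a relation between solutions of irreducible linear systems forces an equivalence between them \cite{Ko}.

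Section 2 contains the proof and the counterexample for the Burgers equation. In Section 3 we find all compatible conditions on $u,u_x,u_{xx}$ for the equations (\ref{three}), with no bound on the order of the symmetry. The last section lists open questions.

\section{Structure of Compatible Boundary Conditions}

The three hierarchies have the auxiliary equations
\begin{equation}
\psi_{xx}=U\psi,\qquad \psi_\tau=B\psi_x-\tfrac12B_x\psi,\qquad \lambda=k^2, \label{lax}
\end{equation}
with $U$ as in the table below. Let $w(k)$ be the Laurent series in $k^{-1}$ that solves $Dw+w^2=U$ and begins with $k/2$ (with $k/(2u)$ for Harry-Dym). Put $\bar w=w(-k)$ and $\rho=k/(w-\bar w)$. The flows are the coefficients of the series $\gamma(k)=\sum_{l\ \rm odd}g_lk^{-l}$ defined by
\[
\begin{array}{l|ccc}
 & U & J & \gamma\\ \hline
\text{KdV} & \lambda/4-u & D & kJ\rho/2\\
\text{MKdV} & \lambda/4-u^2-\ii u_1 & D(D+2\ii u) & J\rho/(2\ii k)\\
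\text{Harry-Dym} & \lambda/(4u^2) & uD-u_1 & J\rho/k
\end{array}
\]
Then $g_3$ is the right-hand side in (\ref{three}). Also $g_1=u_x$, except that $g_1=0$ for Harry-Dym. We use two classical facts \cite{Di,AF,FA}.

(i) The flows commute, and their auxiliary equations are mutually compatible. For the flow $[h]$, the function $B$ is the part of $h\rho/k$ with non-negative powers of $\lambda$ (positive powers for Harry-Dym). For $u_x$ one has $B=1$.

(ii) If $s$ is a product of two solutions of (\ref{lax}), then $Js$ solves the linearization of the flow.

The Riccati recursion shows that successive coefficients of $w$ contain successive derivatives $u_i$ linearly, with invertible factors. Hence every $u_i$ is a rational function of $u$ and the coefficients of $w$.

Let $K$ be the algebraic closure of the field of fractions of $A/I$, and let $C=\ker\partial\subset K$. The field $C$ is algebraically closed. It is larger than $\mathbb C$ if the boundary condition has first integrals. Until the last step of the proof we allow symmetries with coefficients in $C$. Such a symmetry is a derivation $A\to K$, and is compatible if it kills $I$. It then extends to a derivation $\partial'$ of $K$ commuting with $\partial$.

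Put $H=K((k^{-1}))$. The degree of a series is its highest exponent, and $O(k^j)$ stands for a series of degree at most $j$. Derivations act on coefficients. We scale $t$ so that the symbol of (\ref{eq}) is monic.

Let $\psi$ be the formal solution with $\psi_x=w\psi$ and $\psi_t=\chi\psi$, where $\chi=Bw-\frac12B_x$. Put $\Psi=J\psi^2=\eta\psi^2$; the series $\eta$ is monic. Since $2\rho w-\rho_x=k$, fact (i) gives, for a compatible symmetry with symbol $h$,
\begin{equation}
F:=\frac{\Psi_t}{\Psi}=2\chi+\frac{\partial\eta}{\eta},\qquad
G:=\frac{\Psi_\tau}{\Psi}=h(k)+O(k),\qquad \partial G=\partial'F. \label{FG}
\end{equation}
The series $F$ is the special case $\tau=t$ of $G$. A term $cu_x$ in a Harry-Dym symmetry contributes $ck/u+O(1)$ to $G$. In all cases $\deg G$ is the order of the symmetry.

For $p\in A$ let $p_*=\sum p_{u_i}D^i$, and let $\hat p\in H$ be $p_*\Psi/\Psi$ reduced modulo $I$. By (ii),
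\[
\widehat{\partial p}=\nabla\hat p,\qquad \nabla=\partial+F .
\]
The operator $\nabla$ is invertible and raises degrees by $n$, while $\deg\hat u_i=i$. So $H$ is a vector space with basis $\hat u_0,\dots,\hat u_{n-1}$ over the skew field $K((\partial^{-1}))$, where $\partial$ acts as $\nabla$.

Let $W$ be the subspace spanned over this skew field by the $\hat p$, $p\in I$. It has dimension $q$. Elimination gives a basis of $W$ with degrees distinct modulo $n$. Hence $W$ is closed, and the set $S$ of degrees of its non-zero elements consists of $q$ residue classes modulo $n$. In particular $S\ne\emptyset,\mathbb Z$, and $S+j\subset S$ implies $S+j=S$.

The map $p\mapsto\hat p\bmod W$ kills $I$ and extends to a derivation $\delta:K\to H/W$. It commutes with $\partial$, which acts on $H/W$ as $\nabla$. This action is injective, so $\delta C=0$. The $K$-span $\Omega$ of $\delta K$ is a torsion-free $K[\partial]$-module generated by $\delta u_0,\dots,\delta u_{n-1}$. It is therefore free of rank $n-q>0$, and
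\begin{equation}
\dim_K\Omega=\infty. \label{inf}
\end{equation}

For every compatible symmetry, $W$ is stable under $\nabla'=\partial'+G$. Indeed, $\nabla'$ commutes with $\nabla$ by (\ref{FG}). For $p\in I$, fact (ii) and $\delta C=0$ show that the class of $\nabla'\hat p$ in $H/W$ is $\delta(\partial'p)=0$.

Next let $\cH$ and $\cC$ be the fields of Puiseux series in $k^{-1}$ over $K$ and $C$. Let $\cK\subset\cH$ be the compositum of $K$ and $\cC$. Let $V(\lambda)$ be the traceless matrix of the $t$-equation for $(\psi,\psi_x)^T$, and $V^{(2)}(\lambda)$ the matrix for $y=(\psi^2,\psi\psi_x,\psi_x^2)^T$. For $\mu\in\cC$ denote by $E(\mu)$ the differential module $\cK^3$ with the operator $\partial-V^{(2)}(\mu)$.

If $\kappa\in\cC$ has positive degree, then $E(\kappa^2)\otimes\cH$ has the basis
\[
y^+=(1,w,w^2)^T,\quad y^0=\rho\,\big(1,\tfrac12(w+\bar w),w\bar w\big)^T,\quad y^-=(1,\bar w,\bar w^2)^T,
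\]
taken at $k=\kappa$. The operator multiplies these vectors by $-2\chi(\kappa)$, $0$ and $-2\chi(-\kappa)$. We call these factors their exponents. A logarithmic derivative in $\cH$ has degree at most $0$. So lines whose exponents differ by a series of positive degree are not isomorphic, and this applies to the three lines above. The horizontal vectors, those killed by the operator, are the $\cC$-multiples of $y^0$.

\medskip\noindent
{\bf Proposition 2.1:} {\it If $\deg\kappa>0$, then $E(\kappa^2)$ is irreducible. It is not isomorphic to any $E(\mu)$ with $\deg\mu\le0$.}

\medskip\noindent
{\bf Proof:} The non-degenerate form $y_1y_3-y_2^2$ is invariant, so a reducible $E(\kappa^2)$ would contain an invariant line. Over $\cH$ this line is spanned by $y^+$, $y^0$ or $y^-$. In each case $w(\kappa)$ or $w(-\kappa)$ is algebraic over $K_1\cC$, for some subfield $K_1\subset K$ finitely generated over $C$. By the Newton--Puiseux theorem all coefficients of $w$ are algebraic over $K_1$. Then all $u_i$ are algebraic over $K_1(u)$, contrary to (\ref{inf}).

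If $\deg\mu\le0$, the operator $\partial-V^{(2)}(\mu)$ does not raise degrees. So it has no exponent of positive degree. $\Box$

\medskip
The rows over $\cK$ that annihilate $y^0(k)$ form a proper submodule of the dual of $E(k^2)$. Hence the components of $y^0(k)$ are linearly independent over $\cK$. We use this to show that a non-trivial conserved density survives on the boundary.

\medskip\noindent
{\bf Proposition 2.2:} {\it For some $i\ne0$ the coefficient of $k^i$ in $F$ is not in $C+\partial K$.}

\medskip\noindent
{\bf Proof:} Suppose the contrary. The coefficient of $k^0$ in $2\chi$ is the same as in $\chi(k)+\chi(-k)=\partial\rho/\rho$. Since $\delta(\partial a/a)=\partial(\delta a/a)$, it follows from (\ref{FG}) that all coefficients of $\delta\chi$ lie in $\partial\Omega$.

Put $e=(1,w)^T$, $e^*=(-\bar w,1)/(w-\bar w)$ and $e^\perp=(-w,1)$. Then $e^*e=1$, $e^\perp e=0$, and
\[
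\partial e=(V-\chi)e,\qquad \partial e^*=-e^*(V-\chi),\qquad \partial e^\perp=-e^\perp(V+\chi).
\]
Applying $\delta$ to the first equation gives $e^*(\delta V)e=\delta\chi+\partial(e^*\delta e)$.

Let $\omega_a$ be a $K[\partial]$-basis of $\Omega$, so that $\Omega=\partial\Omega\oplus\bigoplus_aK\omega_a$. Repeated integration by parts gives
\[
\delta V=\partial Y-[V,Y]+\sum_av_a\omega_a,
\]
with traceless matrices $Y$ over $\Omega[\lambda]$ and $v_a$ over $K[\lambda]$. Now $e^*(\partial Y-[V,Y])e=\partial(e^*Ye)$, so $e^*v_ae=0$ for each $a$. This is a linear relation between the components of $y^0(k)$, whose coefficients are non-zero multiples of the three independent entries of $v_a$. Hence $v_a=0$.

It follows that $\xi=e^\perp(\delta e-Ye)=\delta w-e^\perp Ye$ satisfies $\partial\xi=-2\chi\xi$. Comparing the highest powers of $k$ gives $\xi=0$. So all coefficients of $\delta w$ lie in the $K$-span of the finitely many coefficients of $Y$. Together with $\delta u$ they span $\Omega$, contrary to (\ref{inf}). $\Box$

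\medskip
For an operator $X$ on $H$, let the {\it defect} $\df X$ be the least $b\in\mathbb Z\cup\{-\infty\}$ such that $Xx\in W+O(k^{\deg x+b})$ for all $x\in W$. Thus $\df X=-\infty$ means $XW\subset W$. For multiplication by a series $a$, induction on $j$ gives
\begin{equation}
\df a^j\le\df a+(j-1)\deg a. \label{pow}
\end{equation}
The next statement holds over any differential field of characteristic zero, for any closed subspace $W$ with a periodic set of degrees $S$, and for any $n\ge1$.

\medskip\noindent
{\bf Proposition 2.3:} {\it Let $\kappa$ be a monic series of degree one with $\partial\kappa=0$, and let $W$ be stable under $\partial+\sum_{j\le n}F_j\kappa^j$. Suppose that $\df\kappa^m\le\beta+m-n$ for some integers $m\ge1$ and $\beta\le0$. Then $S+j=S$ and $\df\kappa^j\le\beta$ for every $j\ge1$ with $F_j\ne0$.}

\medskip\noindent
{\bf Proof:} We use descending induction on such $j$. By the inductive hypothesis, $X=\partial+\sum_{i\le j}F_i\kappa^i$ has defect at most $\beta$. It raises degrees by exactly $j>\beta$, so $S+j=S$. In particular $\varepsilon:=\df\kappa^j<j$.

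Suppose that $\varepsilon>\beta$. For a monic $x\in W$ of degree $s$ write
\[
\kappa^jx\in W+c(s)\kappa^{s+\varepsilon}+O(k^{s+\varepsilon-1}),
\]
where $c(s)=0$ if $s+\varepsilon\in S$. The coefficient $c(s)$ depends only on $s$ and is non-zero for some $s$.

Modulo $W$ and lower terms, $X\kappa^jx$ equals $F_jc(s)\kappa^{s+\varepsilon+j}$, and $\kappa^jXx$ equals $F_jc(s+j)\kappa^{s+\varepsilon+j}$. The two operators commute, so $c(s+j)=c(s)$. By induction on $i$, the series $\kappa^{ij}x$ then equals $i\,c(s)\kappa^{s+\varepsilon+(i-1)j}$ modulo $W$ and lower terms. Taking $i=m$ and using (\ref{pow}), we get
\[
\varepsilon+(m-1)j\le\df\kappa^{mj}\le\beta+m-n+(j-1)m .
\]
So $\varepsilon\le\beta+j-n\le\beta$, a contradiction. $\Box$

\medskip
From now on we assume the hypothesis of the Theorem.

\medskip\noindent
{\bf Proposition 2.4:} {\it The set $\{a\in H:aW\subset W\}$ is a field $K((z^{-1}))$, where $z\in C((k^{-1}))$ is monic of degree $d>1$. Every non-zero compatible symmetry has order divisible by $d$, and its symbol lies in $C((z^{-1}))+O(k)$. In particular $d$ divides $n$.}

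\medskip\noindent
{\bf Proof:} {\it Step 1.} Let the given higher symmetry have a monic symbol $h\in\mathbb C[k]$ of degree $m$. Both $m$ and $n$ are odd, so $m\ge n+2$. Put $\kappa=h^{1/m}$ and expand
\[
F=\sum_{j\le n}F_j\kappa^j,\qquad G=\kappa^m+\sum_{j\le1}G_j\kappa^j .
\]
Here $F_j\in\mathbb C$ for $j\ge2$. Stability under $\nabla'$ gives $S+m=S$.

For a monic $x\in W$ we have $Gx\equiv-\partial'x$ modulo $W$, and $\deg\partial'x<\deg x$. So $\df\kappa^m\le1$. Proposition 2.3 with $\beta=1+n-m$ shows that $S+j=S$ whenever $j\ge1$ and $F_j\ne0$. Therefore $F_1=0$, and $\partial G_1=\partial'F_1=0$.

{\it Step 2.} Adjoin to $K$ indeterminates $\theta_j$, $j<0$, with $\partial\theta_j=F_j$ and $\partial'\theta_j=G_j$. The derivations still commute, by (\ref{FG}). Extend the scalars of $W$, taking the closure, and put $\theta=\sum\theta_j\kappa^j$. The space $e^\theta W$ has the same degrees as $W$. It is stable under $\partial+\tilde F$ and $\partial'+\kappa^m+G_1\kappa$, where $\tilde F=\sum_{j\ge2}F_j\kappa^j$.

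Let $\pi$ be the projection onto the series in $\kappa$ with exponents in $S$. By Step 1 it commutes with $\tilde F$ and $\kappa^m$. The space $e^\theta W$ is the graph of an operator $\Gamma$ from the image of $\pi$ to its kernel. The matrix entries of $\Gamma$ are polynomials in the $\theta_j$. Its order, meaning the largest amount by which it raises degrees, is negative. The two stability conditions read
\begin{gather}
\partial\Gamma+[\tilde F,\Gamma]=0, \label{g1}\\
\partial'\Gamma+[\kappa^m,\Gamma]+G_1(1-\pi-\Gamma\pi)\,\kappa\,(1+\Gamma)=0, \label{g2}
\end{gather}
where the derivations act on matrix entries.

We claim that $\ord\partial^i\Gamma\le-i$ for all $i\ge0$. Suppose this holds up to $i$. Applying $\partial^i$ to (\ref{g2}) gives $\ord[\kappa^m,\partial^i\Gamma]\le1-i$. The operator $\partial^i\Gamma$ has negative order and satisfies (\ref{g1}). So its graph has the set of degrees $S$ and is stable under $\partial+\tilde F$. For this graph,
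\[
\df\kappa^m=\ord[\kappa^m,\partial^i\Gamma],\qquad
\df\tilde F=\ord[\tilde F,\partial^i\Gamma]=\ord\partial^{i+1}\Gamma .
\]
Proposition 2.3 gives $\df\tilde F\le1-i+n-m\le-i-1$, which proves the claim. Thus each entry of $\Gamma$ is killed by a power of $\partial$.

{\it Step 3.} Specialize the $\theta_j$ to primitives of the $F_j$ in a $\partial$-field extension of $K$ that has no new constants and contains an element $t$ with $\partial t=1$. The entries of $\Gamma$ then lie in $C[t]$.

Among the $F_j$, $j<0$, choose a basis $\{F_b\}$ of their $C$-span modulo $C+\partial K$. It is non-empty by Proposition 2.2. Ostrowski's theorem (see \cite{Ko}) says that primitives of elements of $K$, in an extension with no new constants, are algebraically dependent over $K$ only if a non-trivial $C$-linear combination of them lies in $K$. Hence the $\theta_b$ are algebraically independent over $K(t)$. Moreover $\theta_j\in\sum_bc_{jb}\theta_b+K(t)$ with $c_{jb}\in C$.

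Differentiation with respect to one $\theta_b$ kills $\Gamma$, and so preserves $e^\theta W$. Applying it to $e^\theta x$, $x\in W$, shows that $\sum_jc_{jb}\kappa^j$ preserves $W$. This is a non-zero series of negative degree.

{\it Step 4.} If $a\ne0$ and $aW\subset W$, then $aW$ is closed and has the same degrees as $W$, so $aW=W$. The stabilizer is therefore a closed subfield of $H$, and by Step 3 it is larger than $K$. So it equals $K((z^{-1}))$, where $z$ is a monic element of least positive degree $d$. Since $S+d=S$, we have $d>1$.

Replacing $z$ by $z+c_0+c_1z^{-1}+\dots$, we may assume that no exponent in $z-k^d$ is divisible by $d$. For any compatible symmetry, $\partial'z=[\nabla',z]$ lies in the stabilizer and has no exponent divisible by $d$. Hence $\partial'z=0$. In particular $\partial z=0$.

Finally, apply Proposition 2.3 to $\nabla'$, with $\kappa=z^{1/d}$, $m=d$ and $\beta\to-\infty$. Every positive power of $z^{1/d}$ that occurs in $G$ lies in the stabilizer. So $G\in K((z^{-1}))+O(1)$, and (\ref{FG}) gives the remaining assertions. $\Box$

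\medskip
The Galois group of $H$ over $K((z^{-1}))$ is generated by a substitution $k\mapsto\sigma(k)=\zeta k+\dots$. It has coefficients in $C$, and $\zeta$ is a primitive $d$-th root of unity. Note that $d$ is odd.

For $p\in A$, define a row $\ell_p(\lambda)$ over $K[\lambda]$ by $p_*(J\psi^2)=\ell_p(\lambda)y$, where $\psi$ is a general solution of (\ref{lax}). By (ii), $\ell_{\partial p}=\partial\ell_p+\ell_pV^{(2)}$. Hence for $\Lambda=(\mu_0,\dots,\mu_{d-1})\in\cC^d$ the space
\[
Z(\Lambda)=\Big\{(y_j)\in\bigoplus_jE(\mu_j):\ \sum_j\ell_p(\mu_j)y_j=0\ \text{ for all }p\in I\Big\}
\]
is a submodule. The next statement turns it into compatible symmetries.

\medskip\noindent
{\bf Proposition 2.5:} {\it Let the $\mu_j=\kappa_j^2$ be distinct and of positive degree, and let $Z(\Lambda)$ have length $\nu$. Then there is a $\nu$-dimensional space of vectors $c\in\cC^d$ such that
\begin{equation}
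\sum_{l\ \rm odd}a_l\,p_*g_l=0\ \text{ in $\cH$ for all }p\in I,\qquad a_l=\sum_jc_j\kappa_j^{-l}. \label{tan}
\end{equation}
For such a $c$ put $\omega(\pm\kappa_j)=c_j\kappa_j$, and put $\omega(\kappa)=0$ for every other $\kappa\in\cC$ of positive degree. Then
\begin{equation}
\omega(\sigma(\kappa))=\sigma'(\kappa)\,\omega(\kappa). \label{wt}
\end{equation}}

\noindent
{\bf Proof:} By Proposition 2.1, $Z(\Lambda)$ is a direct sum of $\nu$ modules, each isomorphic to some $E(\mu_j)$. So over $\cH$ it has a $\nu$-dimensional space of horizontal vectors. Their components are constant multiples of the $y^0(\kappa_j)$. Now $\ell_py^0=p_*J\rho$, and $J\rho$ is a constant multiple of $\gamma$. This gives (\ref{tan}).

The degrees of the $a_l$ tend to $-\infty$. So the coefficient of each power of $k$ in $\sum a_l\xi^l$ is an odd polynomial $h(\xi)$ over $C$. By (\ref{tan}), $[h]$ is compatible. By Proposition 2.4, $h$ is a $\sigma$-invariant series plus $O(\xi)$.

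Let $b(\xi)=\xi^{-i}-\sigma(\xi)^{-i}$ with $i\ge2$. Then $\res h\,b'\,d\xi=0$, because residues are invariant under $\sigma$ and $b'=O(\xi^{-3})$. Writing $b'=\sum b_l\xi^{-l-1}$, we obtain $\sum_{l\ \rm odd}a_lb_l=0$. This says that $\sum_\kappa\omega(\kappa)b'(\kappa)=0$, that is,
\[
\sum_\kappa\omega(\kappa)\,\kappa^{-i-1}=\sum_\kappa\omega(\kappa)\sigma'(\kappa)\,\sigma(\kappa)^{-i-1},\qquad i\ge2 .
\]
Both sums are finite, so Vandermonde's determinant gives (\ref{wt}). $\Box$

\medskip\noindent
{\bf Proof of the Theorem:} Put $k_j=\sigma^j(k)$, $\lambda_j=k_j^2$ and $\Lambda=(\lambda_0,\dots,\lambda_{d-1})$. The $\lambda_j$ are distinct, and every $k_j^n$ has leading term $k^n$.

{\it The rank.} As a subspace of $H$ over $K((z^{-1}))$, the space $W$ has codimension $r=d-qd/n\ge1$. Its orthogonal complement for the trace form has dimension $r$. Each element $a$ of this complement satisfies $\sum_ja(k_j)\hat p(k_j)=0$ for $p\in I$. Since $\hat p=\ell_py^+/\eta$, the vector
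\[
\big(a(k_j)\,y^+(k_j)/\eta(k_j)\big)_{0\le j<d}
\]
lies in $Z(\Lambda)\otimes\cH$. By Galois theory, a basis of the complement gives $r$ vectors independent over $\cH$.

These vectors lie in the intersection of $Z(\Lambda)\otimes\cH$ with $\bigoplus_j\cH y^+(k_j)$. All composition factors of this intersection have exponents $-k^n+\dots$. The module $Z(\Lambda)\otimes\cH$ has exactly $\nu$ factors of that kind. Hence $1\le r\le\nu$.

On the other hand, (\ref{wt}) with $\kappa_j=k_j$ shows that $c_0$ determines $c$, and that all $c_j$ are non-zero if $c\ne0$. So $\nu=r=1$, which is (a). Moreover $Z(\Lambda)$ is irreducible and projects non-trivially to each summand. Thus
\begin{equation}
E(\lambda_0)\simeq E(\lambda_1)\simeq\dots\simeq E(\lambda_{d-1}). \label{iso}
\end{equation}

{\it The symmetries.} By (\ref{wt}), $\sigma(-k)$ is one of the $\pm k_j$. Its leading term is $-\zeta k$ and $d$ is odd, so $\sigma(-k)=-\sigma(k)$. We may therefore take the odd series $z=k_0k_1\cdots k_{d-1}$ as the generator of the stabilizer.

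Differentiating $z(\sigma(k))=z(k)$ and using (\ref{wt}), we see that $\omega(k_j)z'(k_j)$ does not depend on $j$. Normalize it to $1$. Then $a_l=\sum_jk_j^{-l-1}/z'(k_j)$ is a trace, and so lies in $C((z^{-1}))$. By the residue formula for traces, its coefficient at $z^{-i-1}$ is $\res z^ik^{-l-1}dk$. Expanding (\ref{tan}) in powers of $z$, we find that $[(z^i)_+]$ is compatible for every odd $i>0$.

These symmetries have orders $d,3d,5d,\dots$. By Proposition 2.4 no other order occurs. Subtracting leading terms, we conclude that they span all compatible symmetries over $C$.

{\it The polynomial.} We show that $z^2=\lambda_0\cdots\lambda_{d-1}$ is a polynomial in $\lambda=\lambda_0$. The fields $K$ and $\cC$ are linearly disjoint over $C$. So any automorphism $\vartheta$ of $\cC$ over $C$ extends to $\cK$, fixing $K$ and commuting with $\partial$. It carries $Z(\Lambda)$ to $Z(\vartheta\Lambda)$, and (\ref{iso}) to isomorphisms between the $E(\vartheta\lambda_j)$. By Proposition 2.1, either all $\vartheta\lambda_j$ have positive degree or none has.

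Suppose first that $\vartheta\lambda=\lambda$. Then Proposition 2.5 applies to $\vartheta\Lambda$. The support of the resulting $\omega$ is non-empty, and it is stable under $\sigma$ and under change of sign. Each orbit of these operations has $2d$ elements. So the $2d$ square roots of the $\vartheta\lambda_j$ form one orbit. This orbit contains $k$, so $\vartheta$ permutes the $\lambda_j$ and fixes $z^2$. As $\cC$ is algebraically closed, it follows that $z^2=P(\lambda)$ for a rational function $P$ over $C$.

If $P$ had a finite pole $a$, we could choose $\vartheta$ with $\vartheta\lambda=a+k^{-1}$. No $\vartheta\lambda_j$ would then have positive degree, although their product $P(a+k^{-1})$ would. Hence $P$ is a monic polynomial of degree $d$. The roots of $P(\mu)=P(\lambda)$ are the $\lambda_j$, so (\ref{iso}) gives (c). Their product is $P(\lambda)-P(0)$, so $P(0)=0$.

It remains to see that $P$ has complex coefficients. The given symmetry has a monic symbol $h\in\mathbb C[k]$ of degree $m\ge3d$, and it is a combination of the $[(z^i)_+]$ with $i$ odd. So $h=z^{m/d}+O(k^{m-2d})$, whence $P(k^2)=h^{2d/m}+O(1)$. Together with $P(0)=0$ this gives $P\in\mathbb C[\lambda]$, and (b) follows. $\Box$

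\medskip
For contrast, consider the Burgers equation $u_t=u_2+2uu_1$. The substitution $u=\varphi_x/\varphi$ turns it into $\varphi_t=\varphi_{xx}$. The flows of its hierarchy become
\begin{equation}
\varphi_\tau=Q(\partial)\varphi+Q_1(\partial)\varphi_x \label{bs}
\end{equation}
with polynomials $Q$ and $Q_1$. Here $\Psi=(k-u)e^{kx+k^2t}/\varphi$, and the analogue of Proposition 2.2 is false. For conditions $p(u,u_1)=0$, one higher symmetry still implies infinitely many \cite{GGH}. For general conditions (\ref{bc}) it does not.

\medskip\noindent
{\bf Proposition 2.6:} {\it Put $v=u_x+u^2$. The boundary condition
\begin{equation}
\Big(\frac{u_t+1}{v_t}\Big)_t\,\Big|_{x=0}=0,\qquad v_t\ne0, \label{cex}
\end{equation}
for the Burgers equation has rank one. Within the Burgers hierarchy it is compatible exactly with the linear combinations of $u_t$ and the fourth order flow $\varphi_\tau=\varphi_{tt}$.}

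\medskip\noindent
{\bf Proof:} There is a single constraint, so the rank is one. Put $\beta=-(u_t+1)/v_t$ and $\alpha=-u-\beta v$. On (\ref{cex}) we have $\beta_t=0$ and $\alpha_t=1$, and $\alpha,\beta,v,v_t,\dots$ are independent coordinates. Since $v=\varphi_t/\varphi$, we also have $\varphi_x=-L\varphi$ with $L=\alpha+\beta\partial$.

Let $\xi=u_\tau+\beta v_\tau$. On the constraint $\beta_\tau=-\xi_t/v_t$. So compatibility means that $\xi=c_1+c_2v$ with $\partial c_1=\partial c_2=0$; such $c_i$ depend on $\beta$ only. From (\ref{bs}) and $[L,Q(\partial)]=-Q'(\partial)$ we get
\[
\xi\varphi=\varphi_{x\tau}+L\varphi_\tau=\big(-Q'(\partial)+Q_1(\partial)\partial-LQ_1(\partial)L\big)\varphi .
\]
The coefficient of $\alpha^2$ is $-Q_1(\partial)\varphi$, so compatibility forces $Q_1=0$. Then $\xi=-Q'(\partial)\varphi/\varphi$ has the required form exactly when $\deg Q\le2$. $\Box$

\section{Application to the Third Order Equations}

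For $n=3$ the Theorem gives $d=3$ and $q=2$. So a boundary condition compatible with a higher symmetry of any order is compatible with one of order nine. For conditions of the kind considered in \cite{GGH} we obtain a complete list.

\medskip\noindent
{\bf Proposition 3.1:} {\it Let a boundary condition for one of the equations (\ref{three}) be given by a germ of a non-singular analytic curve or surface in the space of $(u,u_x,u_{xx})$. It is compatible with a higher symmetry if and only if it appears in the following list, where $a,b,c$ are constants:
\[
\begin{array}{lll}
\text{KdV:} & u=a,\quad u_{xx}=b, & P=\lambda^3-4(b+3a^2)\lambda;\\
\text{MKdV:} & u=0,\quad u_x=b, & P=\lambda^3+4b^2\lambda;\\
\text{Harry-Dym:} & u_x=cu,\quad 2uu_{xx}-u_x^2=b,\quad & P=\lambda^3-b\lambda^2 .
\end{array}
\]}

\noindent
{\bf Proof:} By (a), a compatible condition is a curve. Let $\xi$ be a parameter on it, and let a dot denote $d/d\xi$. For KdV and Harry-Dym, respectively,
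\[
V=\begin{pmatrix}-u_1&\lambda+2u\\ (\lambda+2u)(\frac\lambda4-u)-u_2&u_1\end{pmatrix},\qquad
V=\lambda\begin{pmatrix}-\frac12u_1&u\\ \frac{\lambda}{4u}-\frac12u_2&\frac12u_1\end{pmatrix}.
\]
For MKdV put $r=-\ii u$ and $s=r_2-2r^3$. In the gauge $(\psi,\psi_x-r\psi)$,
\[
V=\begin{pmatrix}\lambda r+s&\lambda-2r_1-2r^2\\ \frac\lambda4(\lambda+2r_1-2r^2)&-\lambda r-s\end{pmatrix}.
\]

In each case $V$ depends on $\xi$ but not on its $t$-derivatives. Suppose that $\partial^j\xi$, $j\ge0$, is the highest derivative on which $T$ depends. Differentiating (\ref{gauge}) with respect to $\partial^{j+1}\xi$ gives a contradiction. So $T$ is constant, and it conjugates both $V^{(2)}$ and $\dot V^{(2)}$ at $\lambda$ to their values at $\mu$.

Consequently $\det V$ and $\det\dot V$ take equal values at the three roots of $P(\mu)=P(\lambda)$. They have degree at most three in $\lambda$. So each is a multiple of $P$ plus a term free of $\lambda$. Omitting such terms, we have
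\[
\begin{array}{l|ll}
 & -4\det V & -4\det\dot V\\ \hline
\text{KdV} & \lambda^3-4(u_2+3u^2)\lambda & -4\dot u^2\lambda\\
\text{MKdV} & \lambda^3+4(2rs+r^4-r_1^2)\lambda & 4\dot r^2\lambda^2+4(2\dot r\dot s+4r^2\dot r^2-\dot r_1^2)\lambda\\
\text{Harry-Dym} & \lambda^3-(2uu_2-u_1^2)\lambda^2 & -(\dot u/u)^2\lambda^3+(\dot u_1^2-2\dot u\dot u_2)\lambda^2
\end{array}
\]
The first column must equal $P$, and so has constant coefficients.

For KdV the second column gives $\dot u=0$, and then the first gives $\dot u_2=0$. For MKdV the second column gives $\dot r=\dot r_1=0$. Then $rs$ is constant while $s$ is not, so $r=0$. For Harry-Dym, $b=2uu_2-u_1^2$ is constant and $\dot u_1^2-2\dot u\dot u_2=b(\dot u/u)^2$. Eliminating $\dot u_2$ by $\dot b=0$ gives $(\dot u_1-u_1\dot u/u)^2=0$, so $u_1/u$ is constant.

Conversely, take a condition from the list and put
\[
\psi=e(\lambda)\phi_1,\qquad \psi_x-\tfrac12c\psi=\phi_2 .
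\]
Here $e=\lambda+2a$, $\lambda+2\ii b$, $\lambda$ in the three cases, and $c=0$ in the first two. The $t$-equation for $(\phi_1,\phi_2)$ depends on $\lambda$ only through $P$. The variations of the two constraints along $J\psi^2$ are
\[
\begin{array}{lll}
\text{KdV:} & 2e\phi_1\phi_2, & 2e(e-6a)\phi_1\phi_2-2u_1e^2\phi_1^2;\\
\text{MKdV:} & 2\phi_2^2+\frac12(P+4\ii b\lambda e)\phi_1^2,\quad & 2\lambda e\phi_1\phi_2;\\
\text{Harry-Dym:} & 2u\phi_2^2+P\phi_1^2/(2u), & \lambda^2(4\phi_1\phi_2-2uu_3\phi_1^2).
\end{array}
\]
With $P$ held fixed, each pair is linear in just two polynomials in $\lambda$. These are $\{e,e^2\}$, $\{1,\lambda e\}$ and $\{1,\lambda^2\}$, respectively.

Let $\lambda_j=k_j^2$ be the three roots of $P(\mu)=P(\lambda)$. Choose three constant weights, not all zero, such that the weighted sums of both polynomials over the $\lambda_j$ vanish. A horizontal vector of the common system for $(\phi_1^2,\phi_1\phi_2,\phi_2^2)$ corresponds in $E(\lambda_j)\otimes\cH$ to a non-zero constant multiple of $y^0(k_j)$. So (\ref{tan}) holds with $\kappa_j=k_j$ and some non-zero vector $(c_j)$, first for the two constraints and hence for all of $I$. By Vandermonde's determinant, $a_l\ne0$ for infinitely many odd $l$. This gives compatible symmetries of arbitrarily high order. $\Box$

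\medskip\noindent
{\bf Remark 3.1:} The point of Proposition 3.1 is completeness for symmetries of every order; we do not claim the families themselves as new. The KdV family is that of \cite{AGGH}, and its constant gauge transformation is used in \cite{HV}. Harry-Dym conditions consistent with the Lax pair are given in \cite{H2}. The cases $a=b=0$ are those of \cite{GGH}. For them $P=\lambda^3$, so the compatible symmetries are spanned by $g_3,g_9,g_{15},\dots$.

\medskip\noindent
{\bf Remark 3.2:} The Theorem also covers compatible conditions that contain $t$-derivatives. For example, apply the Darboux transformation $u\mapsto-u-2\xi^2$, where $\xi=\psi_x/\psi$ at $\lambda=0$, to the KdV condition $u=u_{xx}=0$. Before the transformation $\xi_t=2u_x\xi$ on the boundary. The new boundary values are
\[
u=-2\xi^2,\qquad u_x=4\xi^3-\frac{\xi_t}{2\xi},\qquad u_{xx}=2\xi_t-12\xi^4 .
\]
Eliminating $\xi$ gives a condition of rank two with only one relation among $u,u_x,u_{xx}$. It is compatible with $g_9$, because the transformation commutes with the flows.

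\section{Some Open Questions}

The Theorem determines the rank and the symmetries of a compatible boundary condition, but it does not list the conditions of higher order. It is natural to ask whether, for the KdV equation, all of them come from $u=a$, $u_{xx}=b$ by Darboux transformations as in Remark 3.2, possibly with varying parameters. Part (c) may serve as a starting point.

We have not treated systems such as the nonlinear Schr\"odinger equation, discrete chains, or conditions with explicit dependence on $t$. Proposition 2.3 does not depend on the equation, whereas Propositions 2.1 and 2.2 use the second order Lax operator. Proposition 2.6 shows that an extension to other equations will need more than the existence of a recursion operator.

\begin{thebibliography}{99}
\bibitem{GGH} B. G\"urel, M. G\"urses and I. Habibullin, Boundary value problems for integrable equations compatible with the symmetry algebra, J. Math. Phys. 36 (1995) 6809; solv-int/9411001.
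\bibitem{CK} M. Cavalcante and C. Kwak, Local well-posedness of the fifth-order KdV-type equations on the half-line, arXiv:1808.06494.
\bibitem{AGGH} V. Adler, B. G\"urel, M. G\"urses and I. Habibullin, Boundary conditions for integrable equations, J. Phys. A 30 (1997) 3505.
\bibitem{AHS} V. E. Adler, I. T. Habibullin and A. B. Shabat, Boundary value problem for the KdV equation on a half-line, Theor. Math. Phys. 110 (1997) 78.
\bibitem{Ig} M. Yu. Ignatyev, On the solutions of some boundary value problems for the general KdV equation, arXiv:1402.2662.
\bibitem{H1} I. T. Habibullin, Symmetry approach in boundary value problems, solv-int/9508005.
\bibitem{Sk} E. K. Sklyanin, Boundary conditions for integrable equations, Funct. Anal. Appl. 21 (1987) 164.
\bibitem{H2} I. T. Habibullin, Integrable initial boundary value problems, nlin/0207013.
\bibitem{FL} A. S. Fokas and J. Lenells, Explicit soliton asymptotics for the Korteweg--de Vries equation on the half-line, Nonlinearity 23 (2010) 937.
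\bibitem{MSS} A. V. Mikhailov, A. B. Shabat and V. V. Sokolov, The symmetry approach to classification of integrable equations, in {\it What is Integrability?}, Springer, 1991.
\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IHES 61 (1985) 5.
\bibitem{Ko} E. R. Kolchin, Algebraic groups and algebraic dependence, Amer. J. Math. 90 (1968) 1151.
\bibitem{Di} L. A. Dickey, {\it Soliton Equations and Hamiltonian Systems}, 2nd ed., World Scientific, 2003.
\bibitem{AF} M. Antonowicz and A. P. Fordy, Factorisation of energy dependent Schr\"odinger operators: Miura maps and modified systems, Commun. Math. Phys. 124 (1989) 465.
\bibitem{FA} A. S. Fokas and R. L. Anderson, On the use of isospectral eigenvalue problems for obtaining hereditary symmetries for Hamiltonian systems, J. Math. Phys. 23 (1982) 1066.
\bibitem{HV} I. T. Habibullin and A. N. Vil'danov, The KdV equation on a half-line, solv-int/9910002.
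\end{thebibliography}

\end{document}
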